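\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem*{quest}{Question}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{An elementary solution of Siegel's problem\\ for $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siegel asked whether the hypergeometric $E$-functions generate the algebra of all $E$-functions. Fischler and Rivoal showed that a positive answer would force all values of $G$-functions into a ring built from the Gamma function. Fres\'an and Jossen then showed that the answer is negative, using Andr\'e's theory of $E$-operators and Katz's computation of hypergeometric differential Galois groups. We give a short proof of the negative answer, and hence of the theorem of Fischler and Rivoal, that uses only linear algebra over formal Laurent series. We show that the $E$-function $\int_0^z e^{3t}\,{}_1F_1[1/2;3/2;t]\,dt$ is transcendental over the algebra generated by any finite set of hypergeometric $E$-functions, by constructing two derivations whose commutator kills that algebra but not this function.
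\end{abstract}

\section{Introduction}

The following class of entire functions goes back to Siegel \cite{siegel}. We view $\Qbar$ as a subfield of $\C$.

\begin{defi}\label{defE}
An $E$-function is a series $\sum_{n\ge0}u_nz^n/n!$, with $u_n\in\Qbar$, that satisfies a non-zero linear differential equation over $\Qbar(z)$ and for which there is a constant $C>0$ such that, for every $n\ge0$,
\begin{enumerate}
\item[$(i)$] all conjugates of $u_n$ have modulus at most $C^{n+1}$;
\item[$(ii)$] the numbers $u_0,\ldots,u_n$ have a common denominator at most $C^{n+1}$.
\end{enumerate}
\end{defi}

Write $(a)_n:=a(a+1)\cdots(a+n-1)$. In this paper, a \emph{hypergeometric function} is an entire function of the form
\begin{equation}\label{eq:hyp}
{}_pF_q\left[\begin{matrix}a_1,\ldots,a_p\\ b_1,\ldots,b_q\end{matrix}\,;\lambda z^{r}\right]
=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{n!\,(b_1)_n\cdots(b_q)_n}\,\lambda^nz^{rn},
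\qquad r:=q-p+1,
\end{equation}
where $q\ge p\ge0$, $\lambda,a_i\in\C$ and $b_j\in\C\setminus\Z_{\le0}$. It is an $E$-function when the $a_i$, $b_j$ are rational and $\lambda$ is algebraic. This led Siegel \cite[p.~58]{siegellivre} to the following question.

\begin{quest}[Siegel]
Does every $E$-function belong to the $\Qbar[z]$-algebra generated by the functions \eqref{eq:hyp} with $a_i,b_j\in\Q$ and $\lambda\in\Qbar$?
\end{quest}

Gorelov \cite{gorelov} showed that this is so for $E$-functions satisfying a homogeneous equation of order at most $2$. Fischler and Rivoal \cite{FR} related the general case to two rings of numbers. The first is the ring $\mathbf G$ of values at algebraic points of analytic continuations of $G$-functions, that is, of the series $\sum u_nz^n$ with $(u_n)$ as in Definition~\ref{defE}. The second is the ring $\mathbf H$ generated by $\Qbar$, $1/\pi$ and the numbers $\Gamma^{(n)}(x)$ with $n\ge0$ and $x\in\Q\setminus\Z_{\le0}$. Their main result reads as follows.

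\begin{theo}[Fischler--Rivoal]\label{thFR}
Either $\mathbf G\subset\mathbf H$, or the answer to Siegel's question is negative (or both).
\end{theo}

Their proof compares asymptotic expansions in large sectors, and depends on the theorems of Andr\'e, Chudnovsky and Katz on $G$-operators. Fres\'an and Jossen \cite{FJ} later proved that the second alternative holds: they found an $E$-function of differential order $3$ which is transcendental over the algebra in Siegel's question. Their argument is Tannakian. It rests on Andr\'e's theory of $E$-operators \cite{andre} and on Katz's determination of the differential Galois groups of hypergeometric equations \cite{katz}. We know of no other proof of the negative answer.

Our aim is to prove the second alternative, and with it Theorem~\ref{thFR}, without any of these tools. Set
$$
h(z):={}_1F_1[1/2;3/2;z]=\sum_{n=0}^\infty\frac{z^n}{(2n+1)\,n!},
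\qquad
E(z):=\int_0^ze^{3t}h(t)\,dt .
$$

\begin{theo}\label{thmain}
The function $E$ is an $E$-function, and it is transcendental over the $\C(z)$-algebra generated by all the functions \eqref{eq:hyp} and their derivatives. In particular, the answer to Siegel's question is negative.
\end{theo}

The idea is the following. Once formal Laurent series in $1/z$ are allowed as scalars, each function above splits into pieces that behave like exponentials $e^{\rho z}$; we call $\rho$ the weight of the piece. The weights of $E$ are $0$, $3$ and $4$. Those of a hypergeometric function lie at the vertices and the centre of a regular polygon, and this prevents $1$ and $3$ from both being differences of weights. We construct derivations $N_1$ and $N_3$ that shift weights by $1$ and $3$. On each hypergeometric function one of the two vanishes, so their commutator kills every polynomial in such functions. It does not kill $E$, for which the path $0\to3\to4$ exists while the path $0\to1\to4$ does not.

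\medskip

In \S\ref{sec:comments} we check that $E$ is an $E$-function and say where the ingredients come from. Weights are defined in \S\ref{sec:weights}. They are computed for hypergeometric functions in \S\ref{sec:hyp} and for $E$ in \S\ref{sec:E}. The proof is completed in \S\ref{sec:fin}.

\section{Comments on Theorem \ref{thmain}}\label{sec:comments}

\subsection{The function $E$}\label{ssec:isE}

We have $E(z)=\sum_{n\ge1}u_nz^n/n!$ with
$$
u_{n+1}=\sum_{j=0}^n\binom nj\frac{3^{n-j}}{2j+1}\in\Q .
$$
Thus $0<u_{n+1}\le4^n$, and $\mathrm{lcm}(1,2,\ldots,2n+1)$ is a common denominator of $u_1,\ldots,u_{n+1}$. By Chebyshev's estimate it grows at most geometrically. The series for $h$ shows that
\begin{equation}\label{eq:h}
2zh'+h=e^z .
\end{equation}
Hence $2zE''+(1-6z)E'=e^{4z}$, and applying $\frac d{dz}-4$ gives
$$
2zE'''+(3-14z)E''+(24z-10)E'=0 .
$$
Therefore $E$ is an $E$-function. It is also one in the sense of \cite{siegel}, where the growth conditions are weaker. As for the example in \cite{FJ}, its order $3$ is the smallest that Gorelov's theorem allows for a counter-example.

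\subsection{Sources of the method}

Attacking Siegel's question through expansions at infinity is the approach of \cite{FR}. The idea that the regular polygon attached to a hypergeometric equation gives an obstruction is due to Fres\'an and Jossen \cite{FJ}. They apply it to irreducible equations whose Galois group contains $\mathrm{SL}_3$, and this is where Katz's results enter. What is new here is the commutator argument, which applies to a reducible equation and needs no classification.

The shape of $E$ is not new. Up to an exponential factor, the conditional counter-examples proposed in \cite[\S2.2]{FR} are also primitives of products of hypergeometric functions. Algebraic relations among primitives of this kind have been studied by Gorelov; see \cite{gorelov2}.

Lemma~\ref{lem:split} below is an easy case of the classical formal decomposition at an irregular singularity; see \cite{levelt} or \cite[Chapter~3]{vdPS}. The derivation $T$ of \S\ref{sec:fin} is modelled on Ramis's exponential torus. The derivations $N_\sigma$ are algebraic substitutes for \'Ecalle's alien derivations \cite{ecalle}, viewed as in Martinet--Ramis \cite{MR} as weight components for that torus. No result from these works is used: everything we need is proved below.

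\section{Weights at infinity}\label{sec:weights}

\subsection{Definition of weights}

Let $k:=\C(z)$, $\OO:=\C[[1/z]]$ and $K:=\C((1/z))$, and let $\MM$ be the field of meromorphic functions on $\C$. We embed $k$ in $K$ by expansion at infinity, and work in the commutative ring
$$
S:=K\otimes_k\MM .
$$
It contains $K$ and $\MM$ as subrings, and we write $cf$ for $c\otimes f$. The derivation $\partial=d/dz$ acts on $S$ by $(cf)'=c'f+cf'$.

We say that a sequence in $S$ \emph{tends to $0$} if it lies in a finite-dimensional $K$-subspace and its coordinates in a basis tend to $0$ in the $(1/z)$-adic topology. The choice of subspace and basis does not matter. Since the valuation of $K$ is ultrametric and trivial on $\C$, the following holds: if $x_n\to0$ and $y_n\to0$, then $w_n\to0$ whenever
\begin{enumerate}
\item[(a)] each $w_n$ is a finite $\C$-linear combination of the $y_j$ with $j\ge n$, or
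\item[(b)] each $w_n$ is a $\C$-linear combination of the products $x_jy_{n-j}$ with $0\le j\le n$.
\end{enumerate}

\begin{defi}
An element $y\in S$ has \emph{weight} $\rho\in\C$ if $(\partial-\rho)^ny\to0$ as $n\to\infty$. The set of these elements is denoted by $S_\rho$. A $K$-subspace of $S$ is \emph{graded} if it is spanned by elements of $\bigcup_\rho S_\rho$.
\end{defi}

For example, $K\subset S_0$ and $e^{\rho z}\in S_\rho$.

\begin{lem}\label{lem:grad}
We have $S_\rho S_\sigma\subset S_{\rho+\sigma}$. The $S_\rho$ are $K$-vector spaces, and their sum is direct.
\end{lem}

\begin{proof}
The inclusion follows from (b) and Leibniz's formula
$$
(\partial-\rho-\sigma)^n(xy)=\sum_{j=0}^n\binom nj\,(\partial-\rho)^jx\cdot(\partial-\sigma)^{n-j}y .
$$
As $S_\rho$ is closed under addition and $K\subset S_0$, it is a $K$-vector space.

Suppose that $\sum_{\sigma\in\Sigma}y_\sigma=0$ with $\Sigma$ finite and $y_\sigma\in S_\sigma$, and fix $\rho\in\Sigma$. Choose $P_n\in\C[X]$ congruent to $1$ modulo $(X-\rho)^n$, and to $0$ modulo $(X-\sigma)^n$ for every other $\sigma\in\Sigma$. Then
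$$
y_\rho=\big(1-P_n(\partial)\big)y_\rho-\sum_{\sigma\ne\rho}P_n(\partial)y_\sigma .
$$
Each term on the right tends to $0$ by (a), so $y_\rho=0$.
\end{proof}

Thus a graded subspace $V$ is the direct sum of the spaces $V\cap S_\rho$. We call \emph{weights of $V$} the numbers $\rho$ for which $V\cap S_\rho\neq0$.

\subsection{Computing weights from a differential equation}

For $f\in\MM$, let $V(f)\subset S$ be the $K$-span of $f,f',f'',\ldots$

\begin{lem}\label{lem:split}
Suppose that $f^{(m)}+\sum_{j<m}c_jf^{(j)}=0$ with $m\ge1$ and $c_j\in\C[1/z]$. Then $V(f)$ is graded, and its weights are roots of $\chi(X):=X^m+\sum_{j<m}c_j(\infty)X^j$.
\end{lem}

\begin{proof}
The $\OO$-module $\Lambda:=\sum_{j<m}\OO f^{(j)}$ is stable under $\partial$ and spans $V(f)$ over $K$. It is finitely generated and torsion-free, hence free, so $\Lambda=\varprojlim\Lambda/z^{-n}\Lambda$. Since $\partial$ maps $z^{-n}\OO$ into $z^{-n-1}\OO$, each $z^{-n}\Lambda$ is stable under $\partial$ too.

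The differential equation gives $\chi(\partial)f\in z^{-1}\Lambda$. Differentiating, we get $\chi(\partial)f^{(j)}\in z^{-1}\Lambda$ for all $j$. For $c\in z^{-n}\OO$, Leibniz's formula then yields
$$
\chi(\partial)\big(cf^{(j)}\big)\equiv c\,\chi(\partial)f^{(j)}\equiv0\pmod{z^{-n-1}\Lambda}.
$$
So $\chi(\partial)$ maps $z^{-n}\Lambda$ into $z^{-n-1}\Lambda$, and $\chi(\partial)^n$ kills the $\C$-vector space $\Lambda/z^{-n}\Lambda$. This space is therefore the direct sum of the generalized eigenspaces of $\partial$ for the roots $\rho$ of $\chi$, and the one for $\rho$ is killed by $(\partial-\rho)^{mn}$.

These decompositions are compatible as $n$ varies, because the reduction maps commute with $\partial$. Passing to the limit, any $y\in\Lambda$ is a sum $\sum_\rho y_\rho$, where $y_\rho\in\Lambda$ and $(\partial-\rho)^jy_\rho\in z^{-n}\Lambda$ whenever $j\ge mn$. In particular $y_\rho\in S_\rho$.
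\end{proof}

\section{Weights of the hypergeometric function ${}_pF_q(\lambda z^{q-p+1})$}\label{sec:hyp}

The next statement is all that we need to know about hypergeometric functions.

\begin{prop}\label{prop:hyp}
If $f$ is a function \eqref{eq:hyp}, then $V(f)$ is graded, and at least one of the numbers $1$ and $3$ is not a difference of two weights of $V(f)$.
\end{prop}

\begin{proof}
Let $\theta:=z\partial$. The recurrence between the coefficients of \eqref{eq:hyp} gives the usual equation
$$
\theta\prod_{j=1}^q(\theta+rb_j-r)\,f=\lambda r^rz^r\prod_{i=1}^p(\theta+ra_i)\,f .
$$
A monic polynomial of degree $n$ in $\theta$ equals $z^n\partial^n$ plus a $\C$-linear combination of the $z^j\partial^j$ with $j<n$. After division by $z^{q+1}=z^{p+r}$, Lemma~\ref{lem:split} therefore applies, with
$$
\chi(X)=X^p(X^r-\lambda r^r).
$$
Choose $\mu\in\C$ with $\mu^r=\lambda r^r$. Every weight of $V(f)$ has the form $\mu\zeta$, where $\zeta$ is $0$ or a root of unity. So every difference of weights has the form $\mu d$, where $d$ is an algebraic integer whose conjugates all have modulus at most $2$.

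Suppose that $1=\mu d_1$ and $3=\mu d_3$ for two such integers. Then $d_1=d_3/3$ is a non-zero algebraic integer whose conjugates all have modulus at most $2/3$. This is impossible, since their product is a non-zero rational integer.
\end{proof}

\section{Weights of the function $E$}\label{sec:E}

Consider the following elements of $K$:
$$
\varphi:=\frac1{2z}\sum_{n=0}^\infty\frac{(1/2)_n}{z^{n}},\qquad
\psi:=\frac13\sum_{n=0}^\infty\frac{(1/2)_n}{(3z)^{n}},\qquad
\omega:=\sum_{n=0}^\infty\frac{(-1)^n}{4^{n+1}}\,\varphi^{(n)} .
$$
The series $\varphi$ and $\psi$ diverge for every $z$, so \emph{neither of them belongs to $k$}. Termwise differentiation gives
\begin{equation}\label{eq:series}
2z(\varphi'+\varphi)+\varphi=1,\qquad \psi'+3\psi-\frac{\psi}{2z}=1,\qquad \omega'+4\omega=\varphi .
\end{equation}

\begin{prop}\label{prop:E}
The elements $h_0,E_0\in S$ defined by
\begin{equation}\label{eq:dec}
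h=h_0+\varphi e^z,\qquad E=E_0+\psi e^{3z}h_0+\omega e^{4z}
\end{equation}
have weight $0$. Consequently the two terms of $h$ have weights $0,1$, and the three terms of $E$ have weights $0,3,4$.
\end{prop}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:series} we have $2zh_0'+h_0=0$. Hence $\partial^nh_0=(-1)^n(1/2)_nz^{-n}h_0$, which tends to $0$. Using \eqref{eq:series} again,
$$
E_0'=e^{3z}h-\Big(\psi'+3\psi-\frac\psi{2z}\Big)e^{3z}h_0-(\omega'+4\omega)e^{4z}
=e^{3z}\big(h-h_0-\varphi e^z\big)=0 .
$$
So $h_0,E_0\in S_0$, and the last assertion follows from Lemma~\ref{lem:grad}.
\end{proof}

\section{Application to Siegel's question: proof of Theorems \ref{thFR} and \ref{thmain}}\label{sec:fin}

Let $f_1,\ldots,f_s$ be hypergeometric functions, among which we include $e^z={}_1F_1[1;1;z]$ and $h$. Let $B\subset\MM$ be the $k$-algebra generated by the $f_i$ and their derivatives. An algebraic relation involves only finitely many functions, so it is enough to prove that $E$ is transcendental over every such $B$.

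Put $R:=B[E]\subset\MM$ and $A:=K\otimes_kR\subset S$. By \eqref{eq:dec}, we have $E-E_0\in K\otimes_kB$. So the $K$-algebra $A$ is generated by the spaces $V(f_i)$ and by $E_0$. By Propositions \ref{prop:hyp} and \ref{prop:E} and Lemma~\ref{lem:grad}, it is a graded algebra:
$$
A=\bigoplus_{\rho\in\C}A_\rho,\qquad A_\rho:=A\cap S_\rho,\qquad A_\rho A_\sigma\subset A_{\rho+\sigma}.
$$

\subsection{A derivation that kills the hypergeometric functions}

Let $T:A\to A$ be multiplication by $\rho$ on each $A_\rho$. It is a $K$-linear derivation, and it preserves each $V(f_i)$ because these spaces are graded.

The classes of $\varphi$ and $\psi$ in the $k$-vector space $K/k$ are non-zero. Hence there is a $k$-linear form $\ell:K\to k$ such that
$$
\ell(1)=0,\qquad \alpha:=\ell(\varphi)\ne0,\qquad \beta:=3\,\ell(\psi)\ne0 .
$$
The map $L:A\to R$ defined by $L(c\otimes y):=\ell(c)y$ is $R$-linear. Therefore $y\mapsto L(Ty)$ is a $k$-linear derivation of $R$. Let $N$ be its extension to a $K$-linear derivation of $A$:
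$$
N(c\otimes y):=c\otimes L(Ty)\qquad(c\in K,\ y\in R).
$$
Since $Tf_i^{(j)}$ is a $K$-linear combination of $f_i,f_i',\ldots$, its image under $L$ is a $k$-linear combination of the same functions. Thus $N$ preserves each $V(f_i)$.

For $\sigma\in\C$, let $N_\sigma:A\to A$ be the $K$-linear map that sends $y\in A_\rho$ to the component of $Ny$ in $A_{\rho+\sigma}$. It is a derivation: for $x\in A_\rho$ and $y\in A_\tau$, take the components of weight $\rho+\tau+\sigma$ in $N(xy)=xNy+yNx$. Since $V(f_i)$ is graded and stable under $N$, it is stable under $N_\sigma$. Moreover $N_\sigma$ vanishes on $V(f_i)$ unless $\sigma$ is a difference of two weights of $V(f_i)$.

Now consider the $K$-linear derivation
$$
\Delta:=N_1N_3-N_3N_1 .
$$
For each $i$, both $N_1$ and $N_3$ preserve $V(f_i)$, and one of them vanishes on it by Proposition~\ref{prop:hyp}. Hence $\Delta$ vanishes on every $V(f_i)$. Being a derivation, it vanishes on the algebra that they generate:
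\begin{equation}\label{eq:kill}
\Delta(K\otimes_kB)=0 .
\end{equation}

\subsection{Its value on $E$}

By Proposition~\ref{prop:E},
$$
Te^z=e^z,\qquad Th=\varphi e^z,\qquad
TE=3\psi e^{3z}h_0+4\omega e^{4z}=3\psi e^{3z}h+(4\omega-3\varphi\psi)e^{4z}.
$$
Applying $L$, we obtain
$$
Ne^z=0,\qquad Nh=\alpha e^z,\qquad NE\in\beta e^{3z}h+k\,e^{4z}.
$$
Since $N$ is a $K$-linear derivation, \eqref{eq:dec} now gives
$$
Nh_0=\alpha e^z,\qquad NE_0=NE-\alpha\psi e^{4z}\in\beta e^{3z}h_0+K e^{4z}.
$$
Recall that $h_0$ and $E_0$ have weight $0$. Taking components, we find
$$
N_1e^z=0,\qquad N_1h_0=\alpha e^z,\qquad N_1E_0=0,\qquad N_3E_0=\beta e^{3z}h_0 .
$$
As $E-E_0\in K\otimes_kB$, it follows from \eqref{eq:kill} that
\begin{equation}\label{eq:value}
\Delta E=\Delta E_0=N_1\big(\beta e^{3z}h_0\big)=\alpha\beta e^{4z}\ne0 .
\end{equation}
This already shows that $E\notin B$.

Finally, suppose that $P(E)=0$ for some non-zero $P\in B[X]$, chosen of minimal degree. By \eqref{eq:kill} and \eqref{eq:value}, applying $\Delta$ gives $P'(E)\,\alpha\beta e^{4z}=0$. This is an equality in the field $\MM$, so $P'(E)=0$. Since $P$ is not constant, $P'$ is non-zero and of smaller degree, a contradiction. Hence $E$ is transcendental over $B$.

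Together with \S\ref{ssec:isE}, this proves Theorem~\ref{thmain}. The second alternative in Theorem~\ref{thFR} therefore holds, which proves that theorem as well. \qed

\noindent Keywords: $E$-functions, Hypergeometric series, Formal Laurent series, Derivations.

\medskip

\noindent MSC 2020: 11J91 (Primary); 33C20, 12H05 (Secondary).

\end{document}
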